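\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\VCA}{\textnormal{\textsc{2VCA}}}
\newcommand{\Start}{\textnormal{\textsc{Start}}}
\newcommand{\Extend}{\textnormal{\textsc{Extend}}}
\newcommand{\Attach}{\textnormal{\textsc{Attach}}}
\newcommand{\Drop}{\textnormal{\textsc{Drop}}}

\title{A Simple $O^*(9^k)$-Time Algorithm\\ for 2-Vertex-Connectivity Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of making a possibly disconnected graph $2$-vertex-connected by buying a cheapest set of at most $k$ links from a given list.
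Koana and Kumabe [arXiv, 2026] solved it deterministically in $O^*(36^kW)$ time, where $W$ is the largest link cost, by algebraic cancellation.
We give a short combinatorial proof of a stronger bound: the problem can be solved deterministically in $O^*(9^k)$ time, with costs written in binary.

The algorithm is one dynamic program with four rules.
It builds an ear decomposition in which an unfinished ear may receive ears of its own.
A state records a subset of at most $2k$ terminals and a constant number of other vertices.
\end{abstract}

\section{Introduction}

In a connectivity augmentation problem, we buy extra edges, called links, to make a given graph survive failures.
When all vertex pairs are available at unit cost, an optimal augmentation to $2$-vertex-connectivity can be found in polynomial time~\cite{ET76}.
When the links come from a list, the problem contains \textsc{Hamiltonian Cycle}, and the number $k$ of links bought is a natural parameter.

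For raising the connectivity by one, several single-exponential algorithms are known.
Basavaraju et al.~\cite{BFGMRS14} reduced the edge version to \textsc{Steiner Tree}, improving the $O^*(k^{O(k)})$ bound of Marx and V\'egh~\cite{MV15} to $O^*(9^k)$.\footnote{The notation $O^*(\cdot)$ hides a polynomial in the bit length of the input.}
Nutov~\cite{Nutov24a,Nutov24b} obtained $O^*(9^k)$ for raising vertex connectivity from $1$ to $2$ and from $2$ to $3$.

For arbitrary input graphs and unit costs, vertex-connectivity augmentation was shown to be fixed-parameter tractable by Carmesin and Ramanujan~\cite{CR26} for targets $\lambda\le4$, and by Korhonen and Thorup~\cite{KT26} for every fixed $\lambda$.
Koana and Kumabe~\cite{KK26} then gave a single-exponential algorithm for $\lambda=2$.
It takes $O^*(36^kW)$ time for costs in $\{1,\dots,W\}$, and they asked whether the factor $W$ can be avoided.
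Table~\ref{tab:known} compares these bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
Input graph & Target & Running time & Costs & Ref.\\
\midrule
$(\lambda-1)$-connected & $\lambda\le3$ & $O^*(9^k)$ & Yes & \cite{Nutov24a,Nutov24b}\\
Arbitrary & $\lambda\le4$ & $O^*(k^{O(k)})$ & No & \cite{CR26}\\
Arbitrary & any $\lambda$ & $O^*((k+\lambda)^{O(k)})$ & No & \cite{KT26}\\
Arbitrary & $\lambda=2$ & $O^*(36^kW)$ & Yes & \cite{KK26}\\
\midrule
Arbitrary & $\lambda=2$ & $O^*(9^k)$ & Yes & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Algorithms for reaching vertex connectivity $\lambda$ with at most $k$ listed links.}
\label{tab:known}
\end{table}

The problem is the following.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\centerline{\textsc{2-Vertex-Connectivity Augmentation (2VCA)}}
\smallskip
\begin{tabularx}{\linewidth}{@{}lX@{}}
\textbf{Input:} & A multigraph $G=(V,E)$, links $L$ on $V$ with costs $c\colon L\to\{1,\dots,W\}$, and an integer $k$.\\
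\textbf{Task:} & Among the sets $A\subseteq L$ of size at most $k$ for which $G+A$ is $2$-vertex-connected, find a cheapest one, or decide that there is none.\\
\textbf{Parameter:} & $k$
\end{tabularx}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:main}
\VCA{} has a deterministic algorithm that runs in $O^*(9^k)$ time when the costs are written in binary.
In particular, it runs in $O^*(36^kW)$ time.
\end{theorem}

This implies the main theorem of~\cite{KK26} and answers the question about $W$.
The proof in~\cite{KK26} passes through path forests, a spanning subgraph problem with boundary-pair costs, and a polynomial that counts pseudo-ear packings.
It then uses M\"obius inversion, subset convolution, and interpolation.
We need none of these steps and work directly on the input graph.
Apart from basic facts about blocks, we use only Menger's theorem and Knuth's version of Dijkstra's algorithm.

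Several ingredients come from earlier work.
Counting leaf blocks goes back to Eswaran and Tarjan~\cite{ET76}, and it also controls the parameter in~\cite{KK26}.
Subset dynamic programming over ear decompositions is taken from Jabal Ameli et al.~\cite{AKNW26}.
Koana and Kumabe~\cite{KK26strong} ran that dynamic program on $2k$ terminals to solve \emph{strong} connectivity augmentation in $O^*(9^k)$ time, after removing the other vertices by directed splitting-off.
Solving separately the parts that hang from a single component is a feature of~\cite{KK26}, and the way we insert such parts follows the overlap relation behind the \textsc{Steiner Tree} reductions~\cite{BFGMRS14,Nutov24a}.
Our contribution is to let unfinished ears receive ears, and to show that constantly many nonterminal vertices then suffice in each state.

\textbf{Organization.}
Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:prelim} fixes notation.
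Section~\ref{sec:rules} defines the dynamic program and shows that it produces only feasible solutions.
Section~\ref{sec:complete} shows that it finds an optimal one.
Section~\ref{sec:time} bounds the running time and completes the proof of Theorem~\ref{thm:main}.

\section{Technical Overview}\label{sec:overview}

We mark at most $2k$ \emph{terminals}, roughly one in each leaf block of $G$.
It suffices to ensure that no vertex separates two terminals.
We would like to build the solution ear by ear and remember only which terminals have been reached.
There are two obstacles.

\paragraph*{An ear may cross a component of $G$ without reaching a terminal.}
We must remember that the component was visited, and remembering a nonterminal in each such component is too expensive.
So whenever an ear enters a component, we try to route it through a terminal there.
If this fails, Menger's theorem gives a path through the terminal that returns to the unfinished ear and does not obstruct its continuation.
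We absorb this path recursively before going on.
The argument resembles the low-point analysis of depth-first search~\cite{Tarjan72}.

\paragraph*{An ear may start and end in the same component of $G$.}
Whether it can be added depends on which part of the component has been reached, and the terminals do not tell us this.
However, a single edge $uv$ of a spanning forest of $G$ certifies that the ear is valid.
We therefore go back to the step that introduced $uv$ and add the ear there, while $u$ and $v$ are still remembered.

\medskip
Both repairs occur only in the analysis.
The algorithm just finds a cheapest way to apply four rules.

\section{Preliminaries}\label{sec:prelim}

Graphs may have parallel edges.
Loops are useless, so we delete them from $G$ and $L$.
Paths are simple and may consist of one vertex.
We assume $|V|\ge3$, as smaller instances need at most one link.
A graph on $V$ is then $2$-vertex-connected exactly when deleting any one vertex leaves it connected.
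A \emph{leaf block} is a block containing exactly one cut vertex.
A \emph{neighbor} of a vertex set is a vertex outside the set that is adjacent to it.

We use two standard tools.
The first is the fan version of Menger's theorem.

\begin{lemma}[{\cite[Section~3.3]{Diestel}}]\label{lem:fan}
Let $J$ be a $2$-vertex-connected graph on $V$, and let $t\in U\subseteq V$ with $|V\setminus U|\ge2$.
Then $J$ has a path through $t$ whose ends lie outside $U$ and whose inner vertices lie in $U$.
\end{lemma}

\begin{lemma}[Knuth~\cite{Knuth77}]\label{lem:knuth}
Suppose we are given $M$ productions, each of which yields a symbol from zero, one, or two symbols at a nonnegative cost.
The least total cost of a tree of productions yielding each symbol can be computed with $O(M\log M)$ operations.
\end{lemma}

As in Dijkstra's algorithm, the symbols are finalized in order of cost, each by a production whose inputs are already final.

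\section{From \textsc{2VCA} to Derivations}\label{sec:rules}

\paragraph*{Terminals.}
Call $T\subseteq V$ a \emph{terminal set} if, for every $x\in V$, every component of $G-x$ meets $T$.
Such a set meets every component of $G$, and it remains a terminal set when edges are added to $G$.

\begin{lemma}\label{lem:terminals}
If $G$ is not $2$-vertex-connected, we can find in polynomial time a terminal set $T$ such that $|T|\le2|A|$ whenever $G+A$ is $2$-vertex-connected.
\end{lemma}
\begin{proof}
Take every isolated vertex, two vertices from every other component that has no cut vertex, and one non-cut vertex from every leaf block.
A component with a cut vertex has at least two leaf blocks, and each piece left by deleting a cut vertex contains the non-cut vertices of some leaf block.
Hence $T$ is a terminal set.

Let $G+A$ be $2$-vertex-connected.
The ends of the links in $A$ must include every isolated vertex, two vertices of every other component that has no cut vertex (such a component is not all of $G$), and a non-cut vertex of every leaf block.
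These ends are distinct, so $|T|\le2|A|$.
\end{proof}

\paragraph*{States of dynamic programming.}
Fix a terminal set $T$ and a forest $F$ consisting of an arbitrary spanning tree of each component of $G$.
We refer to the vertex sets of these components as \emph{trees}.
For $S\subseteq V$, let $[S]$ be the union of the trees that meet $S$.
We write $[u]$ and $[u,v]$ for $[\{u\}]$ and $[\{u,v\}]$.
A pair $u,v$ is \emph{anchored in $S$} if $F$ has two vertex-disjoint paths, one from $u$ to $S$ and one from $v$ to $S$.

A \emph{state} is a triple $(S,p,z)$, where $S\subseteq V$, $|S\setminus T|\le7$, and $p,z$ are distinct vertices of $S$, called the \emph{poles}.
It stands for an ear from $p$ to $z$ together with the ears attached to it.
The following rules produce states; a rule may be applied only if its result has at most seven nonterminals.

\begin{description}[leftmargin=5.2em,labelwidth=4.7em,labelsep=0.5em]
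\item[\Start]
For an edge or link $pz\in E\cup L$, produce $(\{p,z\},p,z)$.
\item[\Extend]
From $(S,p,a)$ with $[a]\ne[p]$, and a link $bz$ with $b\in[a]$, $z\ne p$, and $z\notin[S]\setminus[p]$, produce $(S\cup\{b,z\},p,z)$.
\item[\Attach]
From $(S,p,z)$ and $(S',p',z')$, where $p',z'$ is anchored in $S$ and $S\cap S'\subseteq\{p',z'\}$, produce $(S\cup S',p,z)$.
\item[\Drop]
From $(S,p,z)$ and $v\in S\setminus\{p,z\}$ with $[S\setminus\{v\}]=[S]$, produce $(S\setminus\{v\},p,z)$.
\end{description}

A \emph{derivation} $D$ is a rooted tree of rule applications, each applied to the states produced at its children.
Its leaves are the applications of \Start, and its poles are those of its root state.
It \emph{uses} a link each time \Start{} or \Extend{} is applied with that link.
Let $V(D)$ be the union of the sets $S$ over all its states.
This set contains the ends of all used links.
Since no rule shrinks $[S]$, the set $S$ at the root satisfies $[S]=[V(D)]$.

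\paragraph*{Derivations give solutions.}

\begin{lemma}\label{lem:sound}
Let $pz\in E$, and let $B$ be the set of links used by a derivation of $(T\cup\{p,z\},p,z)$.
Then $G+B$ is $2$-vertex-connected.
\end{lemma}
\begin{proof}
Let $H:=G+B$.
We show by induction that every state $(S,p,z)$ of the derivation has two properties.
\begin{enumerate}[label=(S\arabic*)]
\item For every $x\in V$, each vertex of $S\setminus\{x\}$ can reach a pole in $H-x$.
\item $H$ has a $p$--$z$ path whose inner vertices lie in $[S]\setminus[p,z]$.
\end{enumerate}
This is clear for \Start{} and \Drop.
For the other rules, note that after deleting $x$, every remaining vertex of a path can still reach one of its ends.

For \Extend, take the $p$--$a$ path from (S2), continue in $F$ from $a$ to $b$, and finish with $bz$.
The first part meets $[a]$ only in $a$.
All vertices of this walk strictly between its ends lie in $[S]\setminus[p]$, which is disjoint from $[z]$, and $z\ne p$.
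So the walk is a path, and it proves (S2).
It contains both old poles, which gives (S1).

For \Attach, (S2) is inherited from $(S,p,z)$.
The two paths anchoring $p',z'$ lie in $[p',z']$, so they avoid the inner vertices of the $p'$--$z'$ path from (S2).
The three paths thus form one path through $p'$ and $z'$ with both ends in $S$.
In $H-x$, each vertex of $S'\setminus\{x\}$ can therefore reach $p'$ or $z'$, then $S$, and then $p$ or $z$.

Finally, consider the root and any $x\in V$.
In $H-x$, every vertex can reach a terminal, and hence a pole by (S1).
The poles are adjacent, so $H-x$ is connected.
\end{proof}

\section{From Solutions to Derivations}\label{sec:complete}

Throughout this section, fix $A\subseteq L$ such that $J:=G+A$ is $2$-vertex-connected.
Adjacency refers to $J$.
We construct a derivation that reaches all terminals and uses each link of $A$ at most once.

\subsection{Combining derivations}

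A tree is \emph{bare} in a derivation $D$ if it meets $V(D)$ but contains neither a pole of $D$ nor a vertex of $V(D)\cap T$.
We call $D$ \emph{tidy} if
\begin{enumerate}[label=(T\arabic*)]
\item it uses only links of $A$, each at most once;
\item its root set contains $V(D)\cap T$;
\item for any two vertices of $V(D)$ in the same tree, every edge of the $F$-path between them occurs at a leaf of $D$; and
\item at most one tree is bare.
\end{enumerate}

We use two operations at the root of a derivation, neither of which uses a link.
To \emph{trim} a tidy derivation, drop all nonterminals except the poles and one vertex of the bare tree, if there is one.
To \emph{fill} a derivation with root set $S$, go through the edges $uv$ that lie on $F$-paths between vertices of $S$.
Each such pair is anchored in $S$.
Attach the leaf $(\{u,v\},u,v)$, and then drop those of $u,v$ that are not in $S\cup T$.
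Filling needs room for two extra nonterminals, so it is possible whenever $|S\setminus T|\le5$.

Filling restores (T3) after \Start{} and \Extend, so we have the following two facts.
\begin{enumerate}[label=(F\arabic*)]
\item Applying \Start{} to an edge of $J$ and filling gives a tidy derivation with no bare tree.
\item Take a tidy derivation with poles $p,a$ and no bare tree.
Trimming it, applying \Extend{} with an unused link of $A$, and filling gives a tidy derivation in which only $[a]$ can be bare.
\end{enumerate}
The next lemma is the corresponding fact for \Attach.
It lets us anchor an ear in all of $V(D)$, including the vertices that have been dropped.

\begin{lemma}\label{lem:glue}
Let $D,D'$ be tidy derivations that use no common link, and put $K:=V(D)$ and $K':=V(D')$.
Suppose that $D'$ has no bare tree, that its poles $p',z'$ are anchored in $K$, and that $[K]\cap[K']\subseteq[p',z']$.
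Then there is a tidy derivation $D^+$ with the poles of $D$ that uses exactly the links of $D$ and $D'$ and satisfies $K\cup K'\subseteq V(D^+)\subseteq[K\cup K']$.
Every bare tree of $D^+$ is bare in $D$.
\end{lemma}
\begin{proof}
Trim $D$ and $D'$.
We first choose a node $\nu$ of $D$ such that $p',z'$ is anchored in the set $S$ at $\nu$.
If $[p']\ne[z']$, the root will do, because its set meets both trees.
If $[p']=[z']$, take disjoint $F$-paths from $p'$ and $z'$ to vertices $s,s'\in K$, and let $uv$ be an edge of the shortest $F$-path connecting these two paths.
This edge lies on the $F$-path from $s$ to $s'$, so by (T3) it occurs at a leaf $\nu$ of $D$.
It also lies on the $F$-path from $p'$ to $z'$, so $p',z'$ is anchored in $S=\{u,v\}$.

From the root set of $D'$, drop all vertices of $S\setminus\{p',z'\}$ that it contains.
This is allowed because they lie in $[p',z']$.
Attach the result to the subderivation at $\nu$, which gives at most $3+2$ nonterminals, and fill.
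If $[p']\ne[z']$, this is $D^+$.

If $[p']=[z']$, we put the result back in place of the leaf $\nu$.
Let $N$ be the set of its terminals outside $K$.
Every tree it meets other than $[u]$ is disjoint from $K$ and contains a vertex of $N$, because $D'$ has no bare tree.
We can therefore drop vertices until the state is $(\{u,v\}\cup N,u,v)$.
Substitute this derivation for $\nu$, and add $N$ to the set at every ancestor of $\nu$.
This adds no nonterminal.
The applications of \Attach{} and \Drop{} at the ancestors remain valid because $N\cap K=\emptyset$.
Those of \Extend{} remain valid because their new poles lie in $K$, whereas the trees newly met are disjoint from $K$.
This is $D^+$.

In both cases, (T1) and (T2) hold by construction.
Only $[p']$ and $[z']$ meet both $K$ and $K'$, and in each of them filling joins a pole of $D'$ to a vertex of $K$.
This gives (T3).
Every tree in $[K']\setminus[K]$ contains a vertex of $K'\cap T$, so no new tree is bare.
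\end{proof}

\subsection{Finding the ears}

The first lemma below absorbs a given path into a derivation.
The second builds an ear through a given region.
We prove them by a joint induction: Lemma~\ref{lem:absorb} for $X$ uses Lemma~\ref{lem:ear} only for nonempty $Z\subseteq X$, and Lemma~\ref{lem:ear} for $Z$ uses Lemma~\ref{lem:absorb} only for $X\subsetneq Z$.

\begin{lemma}\label{lem:absorb}
Let $D$ be tidy, let $K:=V(D)$, and let $X$ be a union of components of $J-[K]$.
Let $Q$ be a path of $J$ inside $[K]\cup X$ with both ends in $K$.
Then there is a tidy derivation $D^+$ with the poles of $D$ such that $K\cup V(Q)\subseteq V(D^+)\subseteq[K]\cup X$.
Every bare tree of $D^+$ is bare in $D$, and every link used by $D^+$ but not by $D$ lies on $Q$ or has an end in $X$.
\end{lemma}

\begin{lemma}\label{lem:ear}
Let $Z$ be a union of trees that is connected in $J$, and let $p$ be a neighbor of $Z$.
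Let $R\subseteq V\setminus(Z\cup\{p\})$ contain a neighbor of $Z$, and suppose that all neighbors of $Z$ lie in $R\cup[p]$.
Then there is a tidy derivation $D$ with no bare tree and with poles $p$ and some $z\in R$, such that $V(D)$ meets $Z$, $V(D)\subseteq Z\cup[p,z]$, and every used link has an end in $Z$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
If $V(Q)\subseteq K$, take $D^+:=D$.
Otherwise, let $Q'$ be a subpath of $Q$ with both ends in $K$ and with a nonempty interior disjoint from $K$.
For $v\in[K]$, let $\pi(v)$ be the vertex of $K$ nearest to $v$ in $F$; it is unique by (T3).
Any two vertices with different values of $\pi$ are anchored in $K$.
The ends of $Q'$ have different values.
Hence $Q'$ has a subpath with ends $p,z\in[K]$, no inner vertex in $[K]$, and $\pi(p)\ne\pi(z)$.

If this subpath is a single edge, obtain $D'$ from it by (F1).
The edge has an end outside $K$, so it is not a link used by $D$.
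Otherwise, the interior of the subpath lies in a component $Z\subseteq X$ of $J-[K]$.
Obtain $D'$ from Lemma~\ref{lem:ear} with $R:=\{v\in[K]:\pi(v)\ne\pi(p)\}$.
That lemma applies because $z\in R$ and $[K]\subseteq R\cup[p]$.
Every link of $D'$ has an end in $Z$, so again none is used by $D$.

In either case, combine $D$ and $D'$ by Lemma~\ref{lem:glue}.
The new vertex set $K_1$ satisfies $K\subsetneq K_1\subseteq[K]\cup X$, and $X\setminus[K_1]$ is a union of components of $J-[K_1]$.
Repeat with $K_1$ and $X\setminus[K_1]$ until all of $V(Q)$ is included.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ear}]
We maintain a tidy derivation $D$ with no bare tree and with poles $p$ and $a\in Z$.
Writing $K:=V(D)$, we require that
\begin{enumerate}[label=(I\arabic*)]
\item $K\subseteq Z\cup[p]$, and every used link has an end in $Z$ and no end in $R$;
\item $J$ has a path from $a$ to $R$ inside $[a]\cup(Z\setminus[K])\cup R$.
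\end{enumerate}
Initially, apply (F1) to a link $pa$ with $a\in Z$.
Each round then moves the pole $a$ forward.

Let $Y$ be the set of vertices that can reach $R$ by a path inside $(Z\setminus[K])\cup R$; in particular, $R\subseteq Y$.
Let $X:=Z\setminus([K]\cup Y)$.
No edge joins $X$ to $Y$, so $X$ is a union of components of $J-[K]$.
By (I2), some link of $A$ joins $[a]$ to $Y$.

\smallskip\noindent\emph{Choosing the next link.}
Let $t$ be a terminal in $[a]$.
We choose a link $bz\in A$ with $b\in[a]$ and $z\in Y$, together with a path $Q$ through $t$.
If $t=a$, take any such link and let $Q$ be the single vertex $a$.

Otherwise, Lemma~\ref{lem:fan} gives a path $P$ through $t$ with inner vertices in $U:=([a]\setminus\{a\})\cup X$ and ends outside $U$.
We may assume that $a$ is an end of $P$: if it is not, follow $F$ from $a$ towards $t$ until first meeting $P$, and continue along $P$ through $t$ to an end.
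The other end $y$ lies in $Z\cup R\cup[p]$ but not in $[a]\cup X$.
There are two cases.
\begin{itemize}
\item If $y\in Y$, its predecessor $b$ on $P$ is not in $X$, so $b\in[a]$.
Let $z:=y$, let $bz$ be the last edge of $P$, and let $Q:=P-y$.
\item If $y\notin Y$, then $y\in[K]\setminus[a]$.
Let $Q$ be $P$ followed by an $F$-path from $y$ to $K$, and let $bz$ be any link of $A$ from $[a]$ to $Y$.
\end{itemize}
In all cases, $Q$ is a path inside $[K]\cup X$ with both ends in $K\cup\{b\}$.
Every link of $A$ that lies on $Q$ or has an end in $X$ has an end in $Z$ and no end in $R$.

\smallskip\noindent\emph{Updating the derivation.}
Since $z\in R$ or $z\in Z\setminus[K]$, (I1) shows that $bz$ is unused and satisfies the conditions of \Extend.
Apply (F2) with this link.
The set $X$ is a union of trees and avoids $z$, so it is also a union of components of $J-([K]\cup[z])$.
Moreover, $X\subseteq Z\setminus[a]$.
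We can thus apply Lemma~\ref{lem:absorb} to the new derivation, $X$, and $Q$.
The result has poles $p,z$, and its vertices lie in $[K]\cup[z]\cup X$.
It has no bare tree, because it contains the terminal $t$ of the only candidate $[a]$.

If $z\in R$, we are done.
Otherwise, (I1) still holds.
A path from $z$ to $R$ inside $Y$ avoids $X$, so (I2) holds with $z$ in place of $a$.
The set $Z\setminus[K]$ has shrunk, so the process ends.
\end{proof}

\begin{lemma}\label{lem:complete}
For every $pz\in E$, there is a derivation of $(T\cup\{p,z\},p,z)$ that uses only links of $A$, each at most once.
\end{lemma}
\begin{proof}
Obtain $D$ from $pz$ by (F1).
While some vertex $t$ lies outside $K:=V(D)$, Lemma~\ref{lem:fan} gives a path through $t$ with both ends in $K$.
Absorb it by Lemma~\ref{lem:absorb} with $X:=V\setminus[K]$.
Eventually $V(D)=V$ and no tree is bare.
Trimming gives the required state.
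\end{proof}

\section{Runtime Analysis}\label{sec:time}

\begin{mainagain}
\VCA{} has a deterministic algorithm that runs in $O^*(9^k)$ time when the costs are written in binary.
In particular, it runs in $O^*(36^kW)$ time.
\end{mainagain}
\begin{proof}
We may assume $k\le|L|$.
If $G$ is $2$-vertex-connected, return the empty set.
Otherwise, compute $T$ by Lemma~\ref{lem:terminals}, and report that there is no solution if $|T|>2k$.

As in~\cite{KK26}, we guess one link of the solution and make it an edge.
That is, for each link $e=pz$ in turn, move $e$ from $L$ to $G$ and choose the forest $F$ in the new graph.
Among the derivations of $(T\cup\{p,z\},p,z)$ with at most $k-1$ link uses, find a cheapest one, where every use of a link is charged.
If there is one, its links together with $e$ form a candidate.
Return the cheapest candidate, or report that there is no solution if there is no candidate.

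Every candidate has at most $k$ links and is feasible by Lemma~\ref{lem:sound}.
Conversely, let $A$ be an optimal solution and let $e\in A$.
Lemma~\ref{lem:complete}, applied to $G+e$ and $A\setminus\{e\}$, shows that the candidate for $e$ exists and costs at most $c(A)$.

To find the cheapest derivation, apply Lemma~\ref{lem:knuth}.
A symbol is a state together with a number $j\le k-1$ of link uses, and the productions are the rule applications with these numbers added up.
With each finalized symbol we store its list of $j$ links.
There are $O^*(2^{|T|})$ states, and hence $O^*(2^{|T|})$ applications of \Start, \Extend, and \Drop.
An application of \Attach{} is determined by the two disjoint sets $S\cap T$ and $(S'\cap T)\setminus\{p',z'\}$ and by constantly many further vertices.
So there are $O^*(3^{|T|})$ possibilities, each of which can be tested in polynomial time.
All costs are at most $kW$ and thus have polynomial bit length.
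Since $|T|\le2k$, the total time is $O^*(9^k)$.
\end{proof}

\end{document}
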